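\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsthm,amsmath,amscd}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ko}{K_0(\mathcal V_{\R})}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}


\title{Virtual Betti numbers without weak factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCrory and Parusi\'nski proved that the mod 2 Betti numbers of compact
nonsingular real algebraic varieties extend uniquely to additive
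invariants of all real algebraic varieties. We give a short proof that
uses only Hironaka's theorems, Poincar\'e duality, and elementary
homological algebra. The invariants are defined by a formula that
involves no choices.
\end{abstract}

\maketitle

We construct the \emph{virtual Betti numbers} of McCrory and
Parusi\'nski \cite{MP} by the formula
\begin{equation*}
\beta_i(X)=\sum_p(-1)^p\dim\Ext^p(L_X,H^i).
\end{equation*}
Here $L_X$ and $H^i$ are functors on compact nonsingular irreducible
varieties $M$. The vector space $L_X(M)$ is spanned by the proper regular
maps from nonempty Zariski open subsets of $M$ to $X$, and
$H^i(M)=H^i(M;\Z_2)$. If $X$ is itself compact, nonsingular and
irreducible, the formula gives the usual Betti number by Yoneda's lemma.
If $Y$ is a closed subvariety of $X$, the relation
$\beta_i(X)=\beta_i(Y)+\beta_i(X\setminus Y)$ comes from a long exact
sequence of Ext groups.

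Earlier constructions use resolution of singularities together with a
second substantial theorem, which guarantees that the result does not
depend on the resolutions chosen. In \cite{MP}, following Bittner
\cite{bittner}, this is the weak factorization theorem
\cite{AKMW}, \cite{wlodarczyk}. In the work of Totaro \cite{totaro}, and
in \cite{MP2} and \cite{LP}, it is the extension theorem of Guill\'en and
Navarro Aznar \cite{GN}, which rests on cubical hyperresolutions. Kuijper
\cite{kuijper} has proved a version of that theorem by means of
$\infty$-categorical hypersheaves. Related additive invariants have been
obtained from weight complexes and weight structures on motives
\cite{GS}, \cite{ASS}. In the proof below the second theorem is replaced
by Propositions \ref{localization} and \ref{vanishing}. We never compare
two compactifications, and we need no stratifications, normal crossing
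divisors, or spectral sequences.

What is new is this shortcut, and its ingredients have precedents.
Theorem \ref{extension} is a numerical form of the criterion of
\cite{GN}. The idea of applying that criterion to a single homology group
is due to Navarro Aznar (see \cite{MP2}, \S1). The functor $L_X$, its
localization sequence, and the principle of discarding functors killed by
blowups are modeled on Voevodsky's motives with compact support
(\cite{voevodsky}, \S4.1). Partially defined proper maps are also the
morphisms used in \cite{kuijper}. The argument with injective hulls is
patterned on the classical treatment of left exact functors
(\cite{gabriel}; \cite{freyd}, ch.~7). The topological input, Proposition
\ref{cohomology}, is the same as in \cite{MP}, and we include its proof.

Varieties are real algebraic varieties in the sense of Serre, so they have
only real points; see \cite{BCR}. Topological terms refer to the Euclidean
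topology unless the Zariski topology is named, and a closed subvariety is
Zariski closed. As in \cite{MP} we work with affine varieties, a class
that contains all quasiprojective ones. Section \ref{nonaffine} removes
this restriction. Vector spaces and cohomology are over $\Z_2=\Z/2\Z$.

\section{Additive invariants from presheaves}
\label{presheaves}

\begin{defn}
The \emph{Grothendieck ring} $\Ko$ has an additive generator $[X]$ for
each isomorphism class of varieties, and a relation
$[X]=[Y]+[X\setminus Y]$ for each closed subvariety $Y\subset X$.
Multiplication is given by $[X][X']=[X\times X']$.
\end{defn}

Let $\M$ be the category of nonempty compact nonsingular irreducible
varieties and regular maps. An object $M$ of $\M$ is a closed manifold of
pure dimension, possibly disconnected. Its proper closed subvarieties have
smaller dimension, so \emph{every nonempty Zariski open subset of $M$ is
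dense}.

By a \emph{blowup} we always mean the blowup $\pi:\tilde M\to M$ of an
object of $\M$ along a nonsingular irreducible closed subvariety $C$, with
$\emptyset\ne C\ne M$. We write $E=\pi^{-1}(C)$. The varieties $C$, $E$
and $\tilde M$ belong to $\M$, and $\dim C<\dim M=\dim\tilde M$. A
\emph{tower} is a finite, possibly empty, composition of blowups.

We use two theorems of Hironaka (\cite{hironaka}; see also \cite{kollar},
ch.~3). Every integral projective $\R$-scheme is birational to a smooth
projective one. Every rational map from a smooth integral quasiprojective
$\R$-scheme to $\PP^N$ becomes a morphism after finitely many blowings-up
with smooth nowhere dense centers. The real points of a smooth integral
$\R$-scheme are either absent or Zariski dense, so on real points these
theorems take the following form.
\begin{enumerate}
\item[(R1)] Every nonempty variety $X$ of dimension $n$ has a Zariski open
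subset $U$ which embeds as a Zariski open subset of a compact nonsingular
$n$-dimensional variety $M$, with $\dim(X\setminus U)<n$ and
$\dim(M\setminus U)<n$.
\item[(R2)] If $V$ is a nonempty Zariski open subset of $M\in\M$ and
$f:V\to\R^N$ is regular, there is a tower $\pi:M'\to M$ such that $f\pi$
extends to a regular map $M'\to\PP^N(\R)$.
\end{enumerate}
For (R1), apply the first theorem to the projective closures of the
$n$-dimensional irreducible components of $X$. For (R2), apply the second
to a smooth scheme with real locus $M$, and ignore the components of the
centers that have no real points.

A compact nonsingular variety is the disjoint union of its irreducible
components, which belong to $\M$. So by induction on $n$, (R1) gives
\begin{equation}\label{generators}
[X]=[M]+\sum_j\pm[M_j],\qquad M_j\in\M,\quad \dim M_j<n.
\end{equation}
In particular the objects of $\M$ generate the group $\Ko$.

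\begin{defn}
A \emph{presheaf} is a contravariant functor from $\M$ to vector spaces. A
presheaf $F$ is \emph{exact} if for every blowup the complex
\begin{equation}\label{square}
0\to F(M)\to F(\tilde M)\oplus F(C)\to F(E)\to0
\end{equation}
is exact. A presheaf $T$ is \emph{torsion} if for every $M\in\M$ and every
$s\in T(M)$ there is a tower $\pi:M'\to M$ with $\pi^*s=0$.
\end{defn}

Subpresheaves and quotients of torsion presheaves are torsion. Since $\M$
is essentially small, presheaves form a Grothendieck abelian category,
with kernels and cokernels computed objectwise. Thus every presheaf $F$
has an \emph{injective hull}: an injective presheaf $I\supset F$ such that
every nonzero subpresheaf of $I$ has nonzero intersection with $F$
(\cite{freyd}, ch.~6).

\begin{defn}
Let $X$ be any variety, and let $X^+=X\cup\{\infty\}$ be its one-point
compactification as a topological space. For $M\in\M$, a continuous map
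$f:M\to X^+$ is \emph{admissible} if $f^{-1}(X)$ is Zariski open and $f$
is regular on it. Let $L_X(M)$ be the free vector space on the admissible
maps, modulo the constant map $\infty$. Composition with regular maps
$M'\to M$ makes $L_X$ a presheaf.
\end{defn}

If $X$ is compact then $f^{-1}(X)$ is closed, and it is empty or dense.
In this case the regular maps $M\to X$ are a basis of $L_X(M)$. So for
$X\in\M$ Yoneda's lemma gives $\Hom(L_X,F)=F(X)$. This is an exact functor
of $F$, and therefore
\begin{equation}\label{yoneda}
\Ext^0(L_X,F)=F(X),\qquad \Ext^p(L_X,F)=0\quad(X\in\M,\ p>0).
\end{equation}

\begin{prop}\label{localization}
Let $Y$ be a closed subvariety of $X$, and let $U=X\setminus Y$. The
inclusion $Y^+\to X^+$ and the map $c:X^+\to U^+$ that collapses $Y^+$ to
$\infty$ induce an exact sequence
\begin{equation*}
0\to L_Y\to L_X\to L_U\to T\to0
\end{equation*}
in which $T$ is torsion.
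\end{prop}

\begin{proof}
An admissible map $h:M\to X^+$ has $ch=\infty$ exactly when it is an
admissible map to $Y^+$. Otherwise $h^{-1}(U)$ is dense, so $h$ is
determined by $ch$. Thus $c$ kills the basis of $L_Y(M)$ and sends the
other basis elements of $L_X(M)$ to distinct basis elements of $L_U(M)$.
This proves exactness at $L_Y$ and $L_X$.

Let $T$ be the cokernel. Let $f:M\to U^+$ be admissible, with
$V=f^{-1}(U)$ nonempty. Embed $X$ as an algebraic subset of $\R^N$. By
(R2) there are a tower $\pi:M'\to M$ and a regular map $M'\to\PP^N(\R)$
equal to $f\pi$ on $\pi^{-1}(V)$. Collapsing the hyperplane at infinity,
we get an admissible map $h:M'\to(\R^N)^+$. Since $\pi^{-1}(V)$ is dense,
$h$ takes values in the closed subset $X^+$, and $ch=f\pi$. So $\pi^*$
kills the class of $f$ in $T(M)$. A finite sum of such classes is killed
by treating its terms in succession.
\end{proof}

\begin{prop}\label{vanishing}
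If $F$ is exact and $T$ is torsion, then $\Ext^p(T,F)=0$ for all $p\ge0$.
\end{prop}

\begin{proof}
First we show that a torsion subpresheaf $S\subset F$ is zero. Suppose by
induction that $S$ vanishes in dimensions less than $n$, and consider a
blowup with $\dim M=n$. Then $S(C)=0$, so $S(M)\to S(\tilde M)$ is
injective by \eqref{square}. Hence $S(M)\to S(M')$ is injective for every
tower $M'\to M$. As $S$ is torsion, $S(M)=0$.

It follows that the injective hull $I$ of $F$ has no nonzero torsion
subpresheaf either. Therefore
\begin{equation}\label{nomaps}
\Hom(T,I)=0\quad\text{for every torsion presheaf }T.
\end{equation}

Next we show that $I$ is exact. For any variety $X$ write
$I(X)=\Hom(L_X,I)$, which is consistent with \eqref{yoneda}. Given a
blowup, apply the exact functor $\Hom(\cdot,I)$ to the sequences of
Proposition \ref{localization} for $C\subset M$ and $E\subset\tilde M$. By
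\eqref{nomaps} we obtain a commutative diagram with exact rows,
\begin{equation*}
\begin{CD}
0@>>>I(M\setminus C)@>>>I(M)@>>>I(C)@>>>0\\
@. @VV\pi^*V @VV\pi^*V @VV\pi^*V @.\\
0@>>>I(\tilde M\setminus E)@>>>I(\tilde M)@>>>I(E)@>>>0.
\end{CD}
\end{equation*}
The left vertical arrow is an isomorphism, because
$\tilde M\setminus E\to M\setminus C$ is one. A diagram chase now shows
that \eqref{square} is exact for $I$.

The quotient of an exact complex by an exact subcomplex is exact, so $I/F$
is again an exact presheaf. We may therefore repeat the argument with
$I/F$ in place of $F$, and so on. This produces an injective resolution
$0\to F\to I^0\to I^1\to\cdots$ in which every $I^p$ satisfies
\eqref{nomaps}. The complex $\Hom(T,I^\bullet)$ that computes
$\Ext^*(T,F)$ is then zero.
\end{proof}

\begin{thm}\label{extension}
Let $F$ be an exact presheaf with finite-dimensional values. There is a
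unique group homomorphism $e_F:\Ko\to\Z$ such that $e_F(M)=\dim F(M)$ for
all $M\in\M$. It is given by
\begin{equation*}
e_F(X)=\sum_p(-1)^p\dim\Ext^p(L_X,F).
\end{equation*}
\end{thm}

\begin{proof}
Put $A^p(X)=\Ext^p(L_X,F)$. Isomorphic varieties have isomorphic groups
$A^p$. If $Y$ is a closed subvariety of $X$, then $L_X/L_Y$ embeds in
$L_{X\setminus Y}$ with torsion cokernel, by Proposition
\ref{localization}. So $\Ext^p(L_X/L_Y,F)\cong A^p(X\setminus Y)$ by
Proposition \ref{vanishing}, and we have a long exact sequence
\begin{equation}\label{long}
\cdots\to A^p(X\setminus Y)\to A^p(X)\to A^p(Y)\to
A^{p+1}(X\setminus Y)\to\cdots.
\end{equation}
In particular, if $A^*=\bigoplus_pA^p$ is finite-dimensional for two of
the varieties $X$, $Y$, $X\setminus Y$, then it is so for the third.

By \eqref{yoneda}, $A^*$ is finite-dimensional on objects of $\M$, and
hence on all compact nonsingular varieties. For general $X$ we use
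induction on dimension, starting from $L_\emptyset=0$. In the notation of
(R1), $A^*$ is finite-dimensional for $M$ and $M\setminus U$, and hence
for $U$. It is also finite-dimensional for $X\setminus U$, and hence for
$X$.

Thus $e_F(X)$ is defined. It is additive by \eqref{long}, it has the
required values on $\M$ by \eqref{yoneda}, and it is unique by
\eqref{generators}.
\end{proof}

\begin{rem}
Bittner's presentation of the Grothendieck ring \cite{bittner}, which is
the tool used in \cite{MP}, extends any function that satisfies the
numerical blowup relation. We neither use nor reprove it. Theorem
\ref{extension} asks that the relation come from an exact sequence of
values of a functor, as it does for Betti numbers. This extra structure is
what makes factorization unnecessary.
\end{rem}

\section{The virtual Betti numbers}
\label{betti}

For a compact nonsingular variety $X$ write $b_i(X)=\dim H^i(X;\Z_2)$.

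\begin{prop}\label{cohomology}
For every $i\ge0$ the presheaf $H^i:M\mapsto H^i(M;\Z_2)$ is exact.
\end{prop}

\begin{proof}
We give the standard argument (\emph{cf.}\ \cite{MP}). A blowup $\pi$
induces a map from the long exact cohomology sequence of the pair $(M,C)$
to that of $(\tilde M,E)$. On the relative groups this map is the
isomorphism $H^i_c(M\setminus C)\to H^i_c(\tilde M\setminus E)$. So there
is a Mayer-Vietoris exact sequence
\begin{equation*}
\cdots\to H^i(M)\to H^i(\tilde M)\oplus H^i(C)\to H^i(E)\to
H^{i+1}(M)\to\cdots.
\end{equation*}
Since $\pi$ is an isomorphism over a dense open set, it carries the mod 2
fundamental class $\tilde\mu$ of $\tilde M$ to the fundamental class $\mu$
of $M$. Thus $\pi_*(\pi^*a\frown\tilde\mu)=a\frown\mu$ for all
$a\in H^*(M)$. By Poincar\'e duality $\pi^*$ is injective in every degree,
so the connecting maps $H^i(E)\to H^{i+1}(M)$ vanish.
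\end{proof}

\begin{cor}[McCrory and Parusi\'nski]\label{main}
For every $i\ge0$, exactly one group homomorphism $\beta_i:\Ko\to\Z$
agrees with $b_i$ on compact nonsingular varieties. The \emph{virtual
Poincar\'e polynomial} $\beta(X,t)=\sum_i\beta_i(X)t^i$ is a ring
homomorphism $\Ko\to\Z[t]$, and it is the only one that equals
$\sum_ib_i(X)t^i$ for all compact nonsingular $X$.
\end{cor}

\begin{proof}
Apply Theorem \ref{extension} to $F=H^i$, and let $\beta_i=e_F$. Then
$\beta_i=b_i$ on objects of $\M$, and hence on their disjoint unions. The
uniqueness statements follow from \eqref{generators}, as does the fact
that $\beta(X,t)$ is a polynomial. Both sides of the equation
\begin{equation*}
\beta(X\times X',t)=\beta(X,t)\,\beta(X',t)
\end{equation*}
are biadditive in $[X]$ and $[X']$. So it suffices to check it for
$X,X'\in\M$, where it is the K\"unneth formula. Finally, $\beta$ takes the
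value $1$ on a point.
\end{proof}

We also recover the result of \cite{MP} on dimension.

\begin{thm}\label{dimension}
If $X$ is nonempty, then $\beta(X,t)$ has degree $\dim X$ and positive
leading coefficient. Hence the class of $X$ in $\Ko$ is nonzero and
determines $\dim X$.
\end{thm}

\begin{proof}
Let $n=\dim X$. By \eqref{generators}, $\beta(X,t)$ is $b_n(M)t^n$ plus
terms of lower degree. Since $M$ is a closed manifold of dimension $n$, we
have $b_n(M)>0$.
\end{proof}

The higher Ext groups account for negative virtual Betti numbers.

\begin{example}
Let $X=X_1\cup X_2$, where $X_1$ and $X_2$ are ellipses meeting in four
points, as in \cite{MP}. A regular map from an irreducible variety to $X$
has its image in $X_1$ or in $X_2$. Therefore
\begin{equation*}
0\to(L_{\mathrm{point}})^4\to L_{X_1}\oplus L_{X_2}\to L_X\to0
\end{equation*}
is a projective resolution. Applying $\Hom(\cdot,H^0)$ gives a map
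$(\Z_2)^2\to(\Z_2)^4$ of rank one. So $\Ext^0(L_X,H^0)$ has dimension 1,
$\Ext^1(L_X,H^0)$ has dimension 3, and $\beta_0(X)=-2$.
\end{example}

\section{Nonaffine varieties}
\label{nonaffine}

Now allow all varieties in the sense of Serre, both in $\Ko$ and in $\M$.
They are separated, so they are locally compact Hausdorff spaces.
Statement (R1) follows from the affine case, applied to a Zariski dense
affine open subset. Affineness was used in only two other places, which we
treat in turn.

The first is (R2). Cover $M$ by finitely many nonempty affine Zariski open
sets $M_j$, and write $M_j=S_j(\R)$ with $S_j$ a smooth integral
quasiprojective scheme. At a point of $M_j\cap M_k$ the schemes $S_j$ and
$S_k$ have the same local ring. So they share an open subscheme $S_{jk}$
with real locus $M_j\cap M_k$, where $S_{jj}=S_j$. The base ideals of the
rational maps $S_j\dashrightarrow\PP^N$ given by $f$ agree on $S_{jk}$.
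Now an ideal can be made locally principal by a sequence of blowings-up
with smooth centers that commutes with pullback by smooth surjections
(\cite{kollar}, Theorem 3.35). Apply this to the base ideal on
$\bigsqcup S_j$. The resulting sequence has the same pullback under the
two maps $\bigsqcup S_{jk}\to\bigsqcup S_j$. So at each stage the real
loci of the centers patch to a nonsingular closed subvariety. Blowing up
its irreducible components one at a time, we obtain the tower required in
(R2).

The second is the construction of $h$ in Proposition \ref{localization}.
Cover $X$ by finitely many affine Zariski open sets $X_j$, with collapsing
maps $c_j:X^+\to X_j^+$. Regard $f|_V$ as a map to $X$. Apply the affine
construction successively for each $X_j$ that meets $f(V)$, and take
$h_j=\infty$ for the other indices. We get one tower $\pi:M'\to M$ and
admissible maps $h_j:M'\to X_j^+$ with $h_j=c_jf\pi$ on $\pi^{-1}(V)$. Let
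$V_j=h_j^{-1}(X_j)$. By density the maps $h_j|_{V_j}$ patch to a regular
map $h:\bigcup V_j\to X$, and $c_jh=h_j$ on its domain. Hence
$h^{-1}(X_j)=V_j$, and $h$ is proper over each $X_j$. So $h$ is proper,
and its extension by $\infty$ is an admissible map $M'\to X^+$. By density
again, $ch=f\pi$.

The remaining arguments are unchanged, so Corollary \ref{main} and Theorem
\ref{dimension} hold for all real algebraic varieties.

\end{document}
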